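\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

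\title{Disconnected subplanes of translation planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed subplanes of the real, complex, quaternion and octonion projective planes are connected. We ask which disconnected closed subplanes can occur in a non-classical compact connected plane, and answer this for translation planes up to a finite list of cases. We show that such a subplane is finite, and that its order is at most the dimension of the ambient plane. The bound holds more generally: a translation plane of dimension $m$ over a field of characteristic zero has no finite subplane of order greater than $2m$, and this is optimal up to a factor of two. We also use flexes of Euclidean frameworks to build compact translation planes with subplanes of orders $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

A compact projective plane is one whose points and lines form compact Hausdorff spaces, with joining and intersecting continuous. The classical connected examples are the planes over $\R$, $\C$, $\HH$ and $\OO$, of dimensions $2$, $4$, $8$ and $16$. In each of these dimensions there are also many non-classical planes, and the book \cite{CPP} is the standard account. A closed subplane of a classical plane is coordinatized by a closed subring containing $\Q$. It therefore contains a real projective plane and is connected. In a general plane the coordinates have no such prime field, and a closed subplane might be finite, or a Cantor set like the plane over the $p$-adic numbers.

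Neither happens in dimension at most $4$ \cite[32.7, 55.4]{CPP}. In higher dimensions the possibility of a disconnected subplane complicates the theory. For example, the bounds for the stabilizer of a quadrangle are weaker when its fixed subplane is not assumed to be connected, and Salzmann's survey \cite[1.5]{Salzmann} lists the connectedness of that subplane as unknown. Finite geometry gives reason to expect surprises. There are planes of odd order with subplanes of order $2$ \cite{Neumann}, and planes of order prime to $3$ with subplanes of order $3$ \cite{CM}.

This paper treats translation planes, which supply most of the highly symmetric non-classical examples. We show that only finitely many planes can appear in them as disconnected closed subplanes.

\begin{theorem}\label{T:closed}
Let $\cP$ be a compact connected translation plane of dimension $d$. Every closed subplane of $\cP$ is either connected, or finite of order at most $d$.
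\end{theorem}

So no $p$-adic plane is a closed subplane of $\cP$. In dimension $8$ the only candidates for a disconnected closed subplane are the Desarguesian planes $\PG(2,q)$ with $q=2,3,4,5,7,8$, since there are no other planes of order at most $8$.

The bound on the order makes no use of the topology. A translation plane has \emph{dimension $m$ over a field $K$} if its affine points form $K^{2m}$ and its affine lines are $m$-dimensional flats; see Section~\ref{S:spreads}. A compact connected translation plane of topological dimension $d$ has dimension $d/2$ over $\R$.

\begin{theorem}\label{T:bound}
In a translation plane of dimension $m$ over a field of characteristic zero, every finite subplane has order at most $2m$.
\end{theorem}

Every finite plane of order $q$ occurs in a translation plane of dimension $q$ over $\Q$ (Proposition~\ref{P:sharp}). The linear growth in Theorem~\ref{T:bound} is therefore correct, and the constant is off by at most a factor of two.

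The closest earlier result we know is the incidence theorem of Solymosi and Tao \cite{ST}. It bounds by $O_{m,\varepsilon}(n^{4/3+\varepsilon})$ the number of incidences between $n$ points and $n$ real $m$-flats, any two of which share at most one point. A finite plane with $n$ points has about $n^{3/2}$ incidences, so some bound on the order can be deduced from their theorem. That bound depends on the implied constant and does not give the values above. Our proof instead puts the points in radial isotropic position \cite{Barthe,Forster} and compares two sums of squared inner products. Scaling arguments of this kind have been used for Sylvester--Gallai theorems \cite{DSW,DH,DGOS} and for inequalities on hyperplane arrangements \cite{dBP}. The point here is that two lines of a translation plane meet so little that one of them occupies at most about half of any subspace. This remains true in the subspace where the points are densest, which is where the scaling is available.

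It remains to see that the second alternative in Theorem~\ref{T:closed} occurs. We have not found finite subplanes of compact connected planes in the literature, so we include a construction. It reaches beyond the Fano plane $\PG(2,2)$.

\begin{theorem}\label{T:exist}
There is a compact connected translation plane of dimension $16$ containing both $\PG(2,3)$ and $\PG(2,2)$ as subplanes, and one of dimension $8$ containing $\PG(2,2)$.
\end{theorem}

The construction turns the embedding problem into a linear one. We place the points of the finite plane in Euclidean space, and look for an infinitesimal motion that dilates each line at its own rate.

These results leave several things open. We do not decide the orders $3\le q\le 8$ in dimension $8$, or $4\le q\le 16$ in dimension $16$. Our obstructions apply only to translation planes and, by duality, to their duals. Our examples are not presented as fixed subplanes, so they do not settle the question in \cite[1.5]{Salzmann}.

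\section{Spreads and subplanes}\label{S:spreads}

\subsection{Definitions}

\begin{definition}
A \emph{subplane} of a projective plane is a set of points and lines which contains a quadrangle and is closed under joining and intersecting. A finite plane has \emph{order} $q$ if its lines have $q+1$ points. A subplane of a compact plane is \emph{closed}, or \emph{connected}, if its point set is.
\end{definition}

\begin{definition}
Let $K$ be a field. A \emph{spread} of $K^{2m}$ is a set $\cS$ of $m$-dimensional subspaces, called \emph{components}, such that each nonzero vector $z$ lies in exactly one of them. We denote this component by $[z]$.
\end{definition}

Distinct components are complementary. The vectors of $K^{2m}$ and the cosets of the components form an affine plane \cite{Andre}, in which two lines are parallel when they are cosets of the same component. Its projective completion is the \emph{translation plane} of $\cS$. The line at infinity is denoted by $L_\infty$, and its points are identified with the components.

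We use the following description of the topological case; see \cite{Loewen} and \cite[\S64]{CPP}. A spread of $\R^{2k}$ which is compact in the Grassmannian defines a compact connected projective plane of dimension $2k$, and every compact connected translation plane arises in this way. The affine points have the topology of $\R^{2k}$, and $L_\infty$ has the topology of $\cS$. In particular $[z]$ depends continuously on $z\neq0$, and the line $a+V$ depends continuously on $(a,V)$.

To recognize a subplane we only have to check that incidences are preserved.

\begin{lemma}\label{L:embed}
Let $\Pi$ and $\cP$ be projective planes. An incidence preserving map $\Pi\to\cP$ which is injective on points and on lines is an isomorphism onto a subplane.
\end{lemma}

\begin{proof}
Suppose that $p\notin\ell$ but the image of $p$ lies on the image of $\ell$. Choose $a\in\ell$. The images of $\ell$ and of the line joining $p$ to $a$ share two points, so they coincide. This contradicts injectivity. Thus non-incidence is preserved too, and the image is clearly closed under joining and intersecting.
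\end{proof}

\subsection{Examples of compact spreads}\label{S:examples}
Let $\FF$ be $\HH$ or $\OO$, regarded as the Euclidean space $\R^k$ with $k=4$ or $8$. Recall that $|\mu x|=|\mu||x|$ and $\ip{\mu x}{x}=\re(\mu)|x|^2$ for $\mu,x\in\FF$. Let $S$ be a bounded continuous map from $\R$ to the skew-symmetric endomorphisms of $\R^k$. Put
\[
A_\mu(x)=\mu x+S(\re\mu)\,x,\qquad V_\mu=\{(x,A_\mu x):x\in\FF\},\qquad V_\infty=0\times\FF .
\]
For $S=0$ these subspaces form the classical spread. Modifying the classical multiplication is a standard source of planes \cite[1.13]{Salzmann}, and we claim no novelty for the planes themselves.

\begin{lemma}\label{L:spread}
The subspaces $V_\mu$, for $\mu\in\FF\cup\{\infty\}$, are the distinct components of a compact spread of $\R^{2k}$.
\end{lemma}

\begin{proof}
Let $x\ne0$ and $y$ be given, and set $s=\ip yx/|x|^2$. If $A_\mu x=y$, then pairing with $x$ gives $\re\mu=s$, so $\mu x=y-S(s)x$. The last equation has exactly one solution $\mu$. Pairing it with $x$ shows that this solution has real part $s$, and hence satisfies $A_\mu x=y$. So $(x,y)$ lies in exactly one $V_\mu$, and we have a spread.

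If $\|S\|\le c$ everywhere, then $|A_\mu x|\ge(|\mu|-c)|x|$. Hence $A_\mu^{-1}\to0$ and $V_\mu\to V_\infty$ as $\mu\to\infty$. The spread is therefore a continuous image of the sphere $\FF\cup\{\infty\}$.
\end{proof}

We write $\cP_S$ for the resulting compact plane of dimension $2k$.

\subsection{Subplanes containing the line at infinity}
It is well known that the affine points of a subplane containing $L_\infty$ form a coset of a subgroup. We will apply this to a limit of subplanes, so we state exactly what the argument requires.

\begin{lemma}\label{L:group}
Let $\cS$ be a spread of $K^{2m}$, let $\cD\subset\cS$ have at least three elements, and let $T\subset K^{2m}$ contain $0$ and some nonzero vector. Suppose that
\begin{enumerate}
\item $[a-b]\in\cD$ for all distinct $a,b\in T$;
\item the point $(a+V)\cap(b+W)$ lies in $T$ for all $a,b\in T$ and all distinct $V,W\in\cD$.
\end{enumerate}
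Then $T$ is an additive subgroup, and each $W\in\cD$ contains a nonzero element of $T$.
\end{lemma}

\begin{proof}
Take $0\neq a\in T$ and $W\in\cD$ with $W\ne[a]$. Choose $U\in\cD$ different from $W$ and $[a]$. By (2) the point $(a+U)\cap W$ is in $T$, and it is nonzero because $a\notin U$. This proves the last assertion.

Let $a,b\in T$ be nonzero with $[a]\ne[b]$. Then $[a-b]$ and $[b]$ are distinct members of $\cD$, and $a-b$ is the point $[a-b]\cap(a+[b])$. So $a-b\in T$.

Now let $a\neq b$ be elements of $T$ in a common component $V\in\cD$, one of them possibly zero. Choose $c\in T\setminus V$. By the previous case $c-a$ and $c-b$ lie in $T$. They are not in $V$, while their difference is a nonzero element of $V$, so they lie in different components. Hence $a-b=(c-b)-(c-a)\in T$. Thus $T$ is closed under subtraction.
\end{proof}

\begin{corollary}\label{C:affine}
Let $\Pi$ be a finite subplane of order $q$ in a translation plane over a field of characteristic zero. Then $L_\infty$ is not a line of $\Pi$, and $\Pi$ has at least $q^2+q$ affine points.
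\end{corollary}

\begin{proof}
After a translation, $0$ is a point of $\Pi$. If $L_\infty$ were a line of $\Pi$, Lemma~\ref{L:group} would apply to the set $T$ of affine points and the set $\cD$ of points at infinity of $\Pi$. But $K^{2m}$ has no nontrivial finite subgroup. Hence at most one of the $q^2+q+1$ points of $\Pi$ lies on $L_\infty$.
\end{proof}

\section{Isotropic position}

The next lemma is a form of the theorems of Barthe \cite{Barthe} and Forster \cite{Forster}. We include a proof for completeness. For a unit vector $u$ in a Hermitian space, $uu^*$ denotes the orthogonal projection onto $\C u$.

\begin{lemma}\label{L:isotropic}
Let $w_1,\dots,w_N$ be nonzero vectors in a complex vector space $F$ of dimension $j$. Suppose that every subspace $G$ with $0\ne G\ne F$ contains fewer than $N\dim G/j$ of them. Then $F$ has a Hermitian inner product for which the unit vectors $u_a=w_a/|w_a|$ satisfy
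\[
\sum_a u_au_a^*=\frac Nj\,I .
\]
\end{lemma}

\begin{proof}
We may assume $j\geq2$ and $F=\C^j$. Consider $f(H)=\sum_a\log(w_a^*Hw_a)$ on the positive definite Hermitian matrices of determinant one. These are the exponentials of the traceless Hermitian matrices.

Let $X$ be traceless Hermitian of norm one, with eigenvalues $\lambda_1\ge\dots\ge\lambda_j$ and orthonormal eigenvectors $e_1,\dots,e_j$. Write $w_a=\sum_i c_{ai}e_i$. The function
\[
t\longmapsto f(e^{tX})=\sum_a\log\sum_i|c_{ai}|^2e^{t\lambda_i}
\]
is convex. As $t\to\infty$ its slope tends to $\sum_a\lambda_{i(a)}$, where $i(a)$ is the least $i$ with $c_{ai}\neq0$. Let $n_i$ count the $w_a$ in $\spn(e_{i+1},\dots,e_j)$, so that $n_i<N(j-i)/j$ for $1\le i<j$. Since the $\lambda_i$ are not all equal,
\[
\sum_a\lambda_{i(a)}=N\lambda_1-\sum_{i<j}(\lambda_i-\lambda_{i+1})n_i
>N\lambda_1-\frac Nj\sum_{i<j}(\lambda_i-\lambda_{i+1})(j-i)=\frac Nj\sum_i\lambda_i=0 .
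\]
So $f(e^{t_0X})>f(I)$ for some $t_0>0$. By continuity and convexity, $f(e^{tX'})>f(I)$ for all $X'$ near $X$ and all $t\ge t_0$. The unit sphere is compact, so $f>f(I)$ outside a compact set. Hence $f$ attains a minimum.

Change basis so that the minimum is at $I$. Differentiating gives $\sum_a u_a^*Xu_a=0$ for every traceless Hermitian $X$. Thus $\sum_a u_au_a^*$ is a scalar, and its trace is $N$.
\end{proof}

We combine this with the elementary estimate behind Welch's bound \cite{Welch}. If $u_1,\dots,u_r$ are unit vectors spanning a space of dimension $e$, and $M=\sum_a u_au_a^*$, then
\begin{equation}\label{E:welch}
\sum_{a,b}|\ip{u_a}{u_b}|^2=\tr M^2\ \ge\ \frac{(\tr M)^2}{e}=\frac{r^2}{e}.
\end{equation}
Equality holds when $M$ is scalar on the span.

\begin{proposition}\label{P:inequality}
Let $Q$ be a set of $N$ points in a projective plane of order $q$. Suppose that vectors $w_a\in F$, for $a\in Q$, satisfy the hypothesis of Lemma~\ref{L:isotropic}. For a line $\ell$ put $N_\ell=|\ell\cap Q|$ and $d_\ell=\dim\spn\{w_a:a\in\ell\cap Q\}$. Then, summing over the lines that meet $Q$,
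\begin{align}
\sum_\ell N_\ell^2&=N^2+qN,\label{E:count}\\
\sum_\ell N_\ell^2\Bigl(\frac j{d_\ell}-1\Bigr)&\le(j-1)\,qN.\label{E:main}
\end{align}
\end{proposition}

\begin{proof}
Two distinct points lie on one line, and each point lies on $q+1$ lines. So for any numbers $c_{ab}$ with $c_{aa}=1$,
\[
\sum_\ell\ \sum_{a,b\in\ell\cap Q}c_{ab}=\sum_{a,b\in Q}c_{ab}+qN .
\]
Taking $c_{ab}=1$ gives \eqref{E:count}. Next take $c_{ab}=|\ip{u_a}{u_b}|^2$, using the inner product of Lemma~\ref{L:isotropic}. Apply \eqref{E:welch} to each line on the left, and its equality case on the right. This gives
\[
\sum_\ell\frac{N_\ell^2}{d_\ell}\le\frac{N^2}{j}+qN .
\]
Multiply by $j$ and subtract \eqref{E:count}.
\end{proof}

\section{Obstructions to finite subplanes}

\subsection{The bound on the order}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Let $\Pi$ be a subplane of order $q$ in the translation plane of a spread of $K^{2m}$. By Corollary~\ref{C:affine}, all of its lines are affine lines. For each affine point $a$ of $\Pi$ put $w_a=(a,1)\in K^{2m+1}$. For a set $A$ of such points, let $\rank A$ be the dimension of the span of the $w_a$ with $a\in A$.

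The vectors $(z,1)$, with $z$ on a given affine line, span a subspace of dimension $m+1$. For two lines that are not parallel, these subspaces together span $K^{2m+1}$, so they meet in dimension one. Therefore
\begin{equation}\label{E:rank}
\rank A+\rank B\le\rank(A\cup B)+1
\end{equation}
whenever $A$ and $B$ lie on non-parallel lines. The coordinates of the $w_a$ generate a finitely generated field of characteristic zero, which embeds in $\C$. Ranks do not change under field embeddings. So we may regard the $w_a$ as pairwise non-proportional vectors of $\C^{2m+1}$ satisfying \eqref{E:rank}.

Among the nonzero subspaces $F\subset\C^{2m+1}$ that maximize $\#\{a:w_a\in F\}/\dim F$, choose one of least dimension. Put $j=\dim F$, $Q=\{a:w_a\in F\}$ and $N=|Q|$. The choice of $F$ makes the hypothesis of Lemma~\ref{L:isotropic} hold for the vectors $w_a$ with $a\in Q$. Comparing $F$ with the whole space gives
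\begin{equation}\label{E:dense}
\frac Nj\ge\frac{q^2+q}{2m+1}.
\end{equation}
We claim that $N\le qj$. Together with \eqref{E:dense}, this gives $q+1\le 2m+1$, which is the theorem.

If $j=1$ then $N=1$, so assume $j\ge2$. We use the notation of Proposition~\ref{P:inequality}. By \eqref{E:rank}, $d_\ell+d_{\ell'}\le j+1$ whenever $\ell$ and $\ell'$ are not parallel.

Suppose first that $d_\ell\le(j+1)/2$ for every line. Then $j/d_\ell-1\ge(j-1)/(j+1)$, and \eqref{E:count} and \eqref{E:main} give
\[
\frac{j-1}{j+1}\,(N^2+qN)\le(j-1)\,qN .
\]
This says that $N\le qj$.

Otherwise some line $\ell_0$ has $d_{\ell_0}\ge(j+2)/2$. Every line $\ell$ not parallel to $\ell_0$ then has $d_\ell\le j/2$, so its coefficient in \eqref{E:main} is at least $1$. The lines parallel to $\ell_0$, including $\ell_0$ itself, have non-negative coefficients. They meet $Q$ in disjoint sets of at most $q+1$ points, so they contribute at most $(q+1)N$ to \eqref{E:count}. Hence
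\[
N^2+qN-(q+1)N\le(j-1)\,qN ,
\]
and $N\le(j-1)q+1\le qj$. This proves the claim.
\end{proof}

\begin{remark}
A larger field of scalars improves the bound. If an $8$-dimensional compact translation plane comes from a spread of $\C^4$ by complex subspaces, then its finite subplanes have order at most $4$.
\end{remark}

The theorem fails in characteristic $p$, where the plane over $\overline{\mathbb F}_p$ has subplanes of arbitrarily large order. It does survive for each fixed order once $p$ is large.

\begin{corollary}
Fix $m$ and $q>2m$. There are only finitely many primes $p$ for which some translation plane of dimension $m$ over a field of characteristic $p$ has a subplane of order $q$.
\end{corollary}

\begin{proof}
Otherwise choose an example for each of infinitely many primes, and take a non-principal ultraproduct. The spreads give a spread of $K^{2m}$ over a field $K$ of characteristic zero. The subplanes all have the same finite size, so they give a subplane of order $q$. This contradicts Theorem~\ref{T:bound}.
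\end{proof}

\subsection{The growth rate is correct}
The following construction uses general position and the familiar greedy completion of a partial spread over an infinite field. Compare the embedding results of Moorhouse and Williford \cite{MW}.

\begin{proposition}\label{P:sharp}
Every finite projective plane $\Pi$ of order $q$ is a subplane of a translation plane of dimension $q$ over $\Q$.
\end{proposition}

\begin{proof}
Place the points of $\Pi$ on the moment curve in $\Q^{2q}$, so that any $2q+1$ of them are affinely independent. Each line $\ell$ spans a $q$-flat, with direction $V_\ell$ say. Two lines share a point and contain $2q+1$ points in all, so the $V_\ell$ are pairwise complementary.

Enumerate the nonzero vectors of $\Q^{2q}$ and treat them in turn. At each stage we have finitely many pairwise complementary $q$-dimensional subspaces. If the next vector $z_1$ is in none of them, choose $z_2,\dots,z_q$ successively, with $z_{i+1}$ outside $V+\spn(z_1,\dots,z_i)$ for each subspace $V$ on the list. This is possible because $\Q^{2q}$ is not a finite union of proper subspaces. Add $\spn(z_1,\dots,z_q)$ to the list. In the limit we obtain a spread containing every $V_\ell$, and Lemma~\ref{L:embed} applies.
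\end{proof}

\section{Infinite closed subplanes}

We now finish the proof of Theorem~\ref{T:closed}. The idea is to magnify an infinite subplane at one of its points. Dilations are collineations of a translation plane, and in the limit the distant points of the subplane behave like points at infinity. This puts us in the situation of Lemma~\ref{L:group}. The same magnification produces the tangent translation planes of a smooth plane \cite{BIL}.

\begin{proposition}\label{P:connected}
An infinite closed subplane $\Pi$ of a compact connected translation plane is arcwise connected.
\end{proposition}

\begin{proof}
Let $\cS$ be the compact spread of $\R^{2k}$ defining the plane, and let $\Pi_0\subset\R^{2k}$ be the closed set of affine points of $\Pi$. Perspectivities between lines of $\Pi$, with center in $\Pi$, are homeomorphisms that preserve $\Pi$. Each line of $\Pi$ carries an infinite compact set of points of $\Pi$, and this set has an accumulation point. The projectivities of $\Pi$ are transitive on points, so every point of $\Pi$ is an accumulation point. After a translation we may assume that $0\in\Pi_0$.

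Let $\cD\subset\cS$ be the set of lines of $\Pi$ through $0$, and fix a line $M$ of $\Pi$ not through $0$. The map $V\mapsto V\cap M$ is a homeomorphism from $\cS$ to $M$, and it takes $\cD$ onto the set of points of $\Pi$ on $M$. So $\cD$ is infinite and compact.

Choose nonzero points of $\Pi_0$ with norms $r_n\to0$. After passing to a subsequence, the closed sets $r_n^{-1}\Pi_0$ converge in the sense of Kuratowski to a closed set $T\subset\R^{2k}$. This means that each point of $T$ is the limit of a sequence $a_n/r_n$ with $a_n\in\Pi_0$, and that every limit point of such a sequence is in $T$. The set $T$ contains $0$ and a unit vector.

We check the two hypotheses of Lemma~\ref{L:group}. Let $a=\lim a_n/r_n$ and $b=\lim b_n/r_n$ be points of $T$, with $a_n,b_n\in\Pi_0$. Note that $a_n\to0$ and $b_n\to0$.

For (1), suppose that $a\ne b$. For large $n$, the line $b_n+[a_n-b_n]$ joins $a_n$ to $b_n$, so it is a line of $\Pi$. These lines converge to $[a-b]$. Their intersections with $M$ are points of $\Pi$, and they converge to $[a-b]\cap M$. Since $\Pi$ is closed, $[a-b]\in\cD$.

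For (2), let $V,W\in\cD$ be distinct, and choose nonzero points $v\in V$ and $w\in W$ of $\Pi_0$. Then $V_n=[v-a_n]$ tends to $V$, and $W_n=[w-b_n]$ tends to $W$. For large $n$, the lines $a_n+V_n$ and $b_n+W_n$ are non-parallel lines of $\Pi$, so they meet at some $c_n\in\Pi_0$. Now
\[
c_n/r_n=(a_n/r_n+V_n)\cap(b_n/r_n+W_n)\longrightarrow(a+V)\cap(b+W),
\]
and so this point lies in $T$.

By Lemma~\ref{L:group}, $T$ is a closed subgroup of $\R^{2k}$. We claim that it is not discrete. Take $0\ne a\in T$, an accumulation point $U_0$ of $\cD$, and $W\in\cD$ different from $U_0$ and $[a]$. The points $U\cap(a+W)$, for $U\in\cD\setminus\{W\}$, are distinct elements of $T$. They accumulate at $U_0\cap(a+W)$, which proves the claim.

A non-discrete closed subgroup of $\R^{2k}$ contains a line $\R t$ with $t\neq0$. By Lemma~\ref{L:group} there is $b\in T\setminus[t]$. The map $\tau\mapsto[b+\tau t]$ is continuous and takes values in $\cD$. It is injective, because a component containing two of the vectors $b+\tau t$ contains both $t$ and $b$. So $\cD$ contains an arc, and hence there is an arc of points of $\Pi$ on $M$. Finally, projectivities of $\Pi$ carry the ends of this arc to any given pair of distinct points of $\Pi$. Thus $\Pi$ is arcwise connected.
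\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closed}]
A closed subplane that is not connected is finite by Proposition~\ref{P:connected}. Theorem~\ref{T:bound}, with $K=\R$ and $2m=d$, bounds its order.
\end{proof}

\section{Realizing finite planes}

The greedy completion in Proposition~\ref{P:sharp} gives no control on the topology of the spread. To obtain compact spreads we use the planes $\cP_S$ of Section~\ref{S:examples}. Their advantage is that the skew-symmetric map $S(s)$ can be prescribed freely at finitely many values of $s$.

\subsection{From flexes to subplanes}
Let $\Pi$ be a finite projective plane. A \emph{placement} of $\Pi$ in $\R^k$ assigns distinct vectors $x_a$ to its points, in such a way that the vectors on each line are affinely independent.

\begin{definition}
A \emph{linewise dilation} of a placement consists of a vector $v_a\in\R^k$ for each point and a real \emph{rate} $s_\ell$ for each line, such that
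\begin{equation}\label{E:flex}
\ip{x_a-x_b}{v_a-v_b}=s_\ell\,|x_a-x_b|^2\qquad\text{whenever }a,b\in\ell .
\end{equation}
\end{definition}

If $v_a$ is viewed as the velocity of $x_a$, then \eqref{E:flex} says that each line moves by an infinitesimal similarity. When all the rates vanish, this is an infinitesimal flex of the complete framework in the sense of rigidity theory \cite{AR}.

\begin{proposition}\label{P:flex}
Let $k=4$ or $8$, and suppose that a placement of $\Pi$ in $\R^k$ has a linewise dilation with pairwise distinct rates. Then there are skew-symmetric maps $S_\ell$ such that $\Pi$ is a subplane of $\cP_S$ whenever $S(s_\ell)=S_\ell$ for all $\ell$.
\end{proposition}

\begin{proof}
Fix a line $\ell$ and a point $o\in\ell$. The vectors $\xi_a=x_a-x_o$, for $a\in\ell\setminus\{o\}$, are a basis of a subspace $X\subset\R^k$. Define a linear map $B\colon X\to\R^k$ by
\[
B\xi_a=v_a-v_o-s_\ell\,\xi_a .
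\]
By \eqref{E:flex}, the quadratic form $\ip{B\xi}{\xi}$ vanishes on each $\xi_a$ and on each difference $\xi_a-\xi_b$. So it vanishes on $X$. Write $B=(B_1,B_2)$ according to the splitting $\R^k=X\oplus X^\perp$. Then $B_1$ is skew-symmetric, and
\[
S_\ell=\begin{pmatrix}B_1&-B_2^{T}\\ B_2&0\end{pmatrix}
\]
is a skew-symmetric extension of $B$.

If $S(s_\ell)=S_\ell$, then $v_a-v_o=A_{s_\ell}(x_a-x_o)$ for all $a\in\ell$. Hence the points $(x_a,v_a)$ with $a\in\ell$ lie on a coset of the component $V_{s_\ell}$. Distinct points of $\Pi$ go to distinct points, because the $x_a$ are distinct. Distinct lines go to distinct lines, because the rates are distinct. Now apply Lemma~\ref{L:embed}.
\end{proof}

\subsection{Finding distinct rates}
Equations \eqref{E:flex} are linear in $v$ and $s$. A dimension count gives a solution whose rates are not all equal, and symmetry upgrades this to one whose rates are all different.

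\begin{proposition}\label{P:rates}
Let $\Pi=\PG(2,q)$ and $n=q^2+q+1$. Suppose that $q\le k<n$ and
\[
n-\binom{n-k}{2}\ge2 .
\]
Then $\Pi$ has a placement in $\R^k$ admitting a linewise dilation with pairwise distinct rates.
\end{proposition}

\begin{proof}
Choose $x_a\in\R^k$ whose $kn$ coordinates are algebraically independent over $\Q$. Any $k+1$ of these vectors are affinely independent, so they form a placement. Let $\Sigma\subset\R^n$ be the space of rate vectors $(s_\ell)$ of its linewise dilations.

The system \eqref{E:flex} has $\binom n2$ equations in $kn+n$ unknowns. Consider its solutions with $s=0$. On $k+1$ chosen points, such a solution agrees with an affine map whose linear part is skew-symmetric, as in the proof of Proposition~\ref{P:flex}. The remaining $v_a$ are then determined, since the vectors from $x_a$ to the chosen points span $\R^k$. So the solutions with $s=0$ form a space of dimension at most $\binom{k+1}2$, and
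\[
\dim\Sigma\ge kn+n-\binom n2-\binom{k+1}2=n-\binom{n-k}2\ge2 .
\]

Write $\ell\sim\ell'$ if $s_\ell=s_{\ell'}$ for every $s\in\Sigma$. We claim that this equivalence relation is invariant under each collineation $g$ of $\Pi$. Let $K\subset\R$ be the field generated by the coordinates of the $x_a$. The system \eqref{E:flex} has coefficients in $K$, so $\Sigma$ is spanned by the rate vectors of solutions over $K$. By algebraic independence, $K$ has an automorphism $\sigma$ with $\sigma(x_a)=x_{g(a)}$ for all $a$. If $(v,s)$ is a solution over $K$, then applying $\sigma$ to \eqref{E:flex} shows that
\[
v'_{g(a)}=\sigma(v_a),\qquad s'_{g(\ell)}=\sigma(s_\ell)
\]
is another solution. Hence $g(\ell)\sim g(\ell')$ implies $\ell\sim\ell'$. Applying this to $g^{-1}$ as well proves the claim.

The collineation group of $\PG(2,q)$ is doubly transitive on lines. So either all lines are equivalent, or no two distinct lines are. The first case would force $\dim\Sigma\le1$. Thus each equation $s_\ell=s_{\ell'}$ with $\ell\neq\ell'$ defines a proper subspace of $\Sigma$, and we choose $s$ outside these finitely many subspaces.
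\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
For $q=2$ and $k=4$ we have $n-\binom{n-k}2=7-3=4$. For $q=3$ and $k=8$ we have $n-\binom{n-k}2=13-10=3$. Proposition~\ref{P:rates} applies in both cases.

The values of a bounded continuous $S$ can be prescribed at any finite set of real numbers. So the first case and Proposition~\ref{P:flex} give an $8$-dimensional plane $\cP_S$ containing $\PG(2,2)$.

For the $16$-dimensional plane, regard the placement of $\PG(2,2)$ and its linewise dilation as lying in $\R^4\subset\R^8$. Replacing each $v_a$ by $v_a+cx_a$ adds $c$ to all the rates. We may therefore assume that its seven rates differ from the thirteen rates of $\PG(2,3)$. Choose $S$ to take the values required by Proposition~\ref{P:flex} at all twenty rates. Then $\cP_S$ contains both planes.
\end{proof}

\begin{remark}
Coordinatizing these planes with respect to a quadrangle of the subplane gives locally compact connected ternary fields containing $\mathbb F_2$ or $\mathbb F_3$. For $q=4$ and $k=8$ the count in Proposition~\ref{P:rates} is negative. Larger orders would require special placements or a different family of spreads.
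\end{remark}

\end{document}
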